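# Streaming Balanced Clustering by Peeling and Halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esfandiari, Mirrokni and Zhong proved that a strong coreset for capacitated $k$-clustering can be computed in one pass over a stream of insertions and deletions, in space $\mathrm{poly}(\varepsilon^{-1}\eta^{-1}kd\log\Delta)$. We give a short, self-contained proof of this theorem and of its offline and distributed versions. The algorithm repeats one step: take the finest grid with few occupied cells, output the points in its sparse cells, and discard a random half of the other points. The analysis consists of four elementary lemmas and uses no earlier result on clustering or streaming.

## 1. Introduction

### The theorem

Fix a real constant $r\ge 1$. Let $U=\{1,\dots,\Delta\}^d$, where $\Delta\ge2$, with the Euclidean distance. Put $N=|U|$ and let $1\le k\le N$.

A *weighting* is a function $w:U\to\mathbb R_{\ge0}$. We identify a subset of $U$ with its indicator weighting, and write $\langle w,g\rangle=\sum_p w(p)g(p)$. For centers $Z=(z_1,\dots,z_k)\in U^k$ and a capacity $t$, define

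$$
\mathrm{cost}_t(w,Z)=\min_{\pi}\sum_{p\in\operatorname{supp}w} w(p)\,\|p-z_{\pi(p)}\|^r .
$$

The minimum is over maps $\pi:\operatorname{supp}w\to\{1,\dots,k\}$ that send weight at most $t$ to each center. It is $\infty$ if there is no such map. A point may not be split between centers.

Let $Q\subseteq U$ have $n$ points. A weighting $w$ supported on a subset of $Q$ is a *strong $(\eta,\varepsilon)$-coreset* of $Q$ if, for all $Z\in U^k$ and all $t\ge n/k$,

$$
\begin{aligned}
\mathrm{cost}_{(1+\eta)t}(w,Z)&\le(1+\varepsilon)\,\mathrm{cost}_t(Q,Z),\\
\mathrm{cost}_{(1+\eta)t}(Q,Z)&\le(1+\varepsilon)\,\mathrm{cost}_t(w,Z).
\end{aligned}\tag{1}
$$

**Theorem** (Esfandiari, Mirrokni and Zhong [EMZ, Theorems 4.5, 4.7 and 3.19]). *Let $\varepsilon,\eta\in(0,1/2)$. With probability at least $0.9$, a strong $(\eta,\varepsilon)$-coreset of $Q$ with $\mathrm{poly}(\varepsilon^{-1}\eta^{-1}kd\log\Delta)$ points can be computed in each of the following ways:*

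- *(a) in one pass and $\mathrm{poly}(\varepsilon^{-1}\eta^{-1}kd\log\Delta)$ bits of space, when $Q$ is given by a stream of insertions and deletions;*
- *(b) with $s\cdot\mathrm{poly}(\varepsilon^{-1}\eta^{-1}kd\log\Delta)$ bits of communication, when $Q$ is partitioned among $s$ machines that talk to a coordinator;*
- *(c) offline, in time $O(nd\log^2(nd\Delta))$.*

Part (a) is the main result of [EMZ]. The two-sided form of (1) in their introduction follows by applying the second inequality with capacity $(1+\eta)t$.

### Previous work

Before [EMZ], the only streaming algorithm for this problem took three passes and allowed no deletions [BBLM]. To my knowledge, [EMZ] contains the only previous proof of (a). It builds on the dynamic streaming algorithms for uncapacitated clustering in [BFLSY, HSYZ].

That proof guesses the optimal cost, and runs a second streaming algorithm to select the right guess. It builds a hierarchy of heavy cells from estimated counts and shows that small parts of the resulting partition can be deleted. It then describes optimal assignments by curved half-spaces, and modifies them into "transferred assignments" to control the sampling variance.

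Offline, much smaller coresets are now known, with no capacity violation when points may be split [CL, BCJ+, HLLW, PSSW, PSS]. The simplest analysis I know is that of Prabhu, Schwiegelshohn, Shyam and Waingarten [PSSW], who prove concentration for the dual of the assignment linear program. Prabhu, Schwiegelshohn and Shyam [PSS] use this approach to obtain nearly optimal sizes.

These offline constructions start from an approximate clustering of the input and preserve the exact mass of each of its clusters or rings. Such a clustering is not available while a dynamic stream is being read. A proof of (a) along these lines would therefore still need streaming machinery like that of [HSYZ, EMZ].

### What is new

The contribution is the algorithm and its proof. Both the capacity argument and the streaming argument become simpler.

1. **Capacities.** The slack in (1) absorbs a multiplicative error in the dual objective (Lemma 1). It is therefore enough to approximate sums of nonnegative functions. This replaces the half-spaces and transferred assignments of [EMZ]. It also avoids the reference solution, exact mass preservation and anchoring used in [PSSW].
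2. **Sampling.** In the finest grid with few occupied cells, every point of a crowded cell is negligible in all these sums (Lemma 2). Such points can be halved (Lemma 3). The algorithm never guesses or estimates an optimal cost, and it has no hierarchy of heavy cells.
3. **Streaming.** Each round can be carried out exactly from a table of power sums (Lemma 4). There are no approximate counts, and the streaming implementation needs no error analysis of its own.

Our coreset has

$$
O_r\!\left(k^4d^{1.5r+7}\log^7\Delta\,/\min(\varepsilon,\eta)^4\right)
$$

points. For every $r\ge1$, this is asymptotically no larger than the explicit bound in [EMZ, Lemma 3.18], which is $\tilde O_r(k^6d(k+d^{1.5r})^5\log^{10}\Delta/\min(\varepsilon,\eta)^4)$. The polynomial in our space bound is not optimized, and we claim no improvement in it.

### Sources of the ingredients

The use of the assignment dual for coresets is due to [PSSW]. Rounding a basic solution is classical; see [LST]. Alternately keeping important elements and subsampling the rest is the scheme of Koutis [Kou] for graph sparsification. Subtracting recovered elements from later sketches is as in [AGM].

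The finest grid with few occupied cells is used in [BBM] for $k$-center with outliers in constant dimension. The count of shifted cells near a center comes from [BFLSY]. The principle that points in dense cells have low sensitivity comes from [HSYZ]. Recovery from power sums goes back to Prony; see [GM, EG] for deterministic recovery in streams.

We prove everything we need from this list. The outside facts we use are linear programming duality, the existence of basic optimal solutions, Newton's identities, and polynomial-time algorithms for rational linear algebra and for finding the integer roots of a rational polynomial [LLL].

## 2. From capacities to sums

For $Z\in U^k$ and prices $\lambda\in\mathbb R^k_{\ge0}$, define the *priced function*

$$
g_{Z,\lambda}(p)=\min_i\big(\|p-z_i\|^r+\lambda_i\big).
$$

The only geometric facts we need about it are these:

$$
f=g_{Z,\lambda}^{1/r}\ \text{ is 1-Lipschitz, and }\ f(p)\ge\operatorname{dist}(p,Z).\tag{2}
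$$

Indeed, $f(p)$ is the minimum over $i$ of the $\ell_r$-norm of the pair $(\|p-z_i\|,\lambda_i^{1/r})$. Each of these norms is 1-Lipschitz in $p$ and is at least $\|p-z_i\|$.

Finitely many prices will suffice. For fixed $Z$, consider the following hyperplanes in $\lambda$-space:

$$
\lambda_i=0,\qquad\qquad \|p-z_i\|^r+\lambda_i=\|p-z_{i'}\|^r+\lambda_{i'}\quad(p\in U,\ i<i').
$$

There are at most $k^2N\le N^3$ of them. They cut the orthant $\mathbb R^k_{\ge0}$ into polyhedra, on each of which every $g_{Z,\lambda}(p)$ is affine in $\lambda$. Let $\Lambda_Z$ be the set of vertices of these polyhedra. A vertex is determined by $k$ hyperplanes, so $|\Lambda_Z|\le N^{3k}$.

Let $\mathcal G$ consist of the constant function $1$ and all $g_{Z,\lambda}$ with $Z\in U^k$ and $\lambda\in\Lambda_Z$. This family does not depend on $Q$, and $|\mathcal G|\le2N^{4k}$.

**Lemma 1.** *Let $u,w$ be weightings and let $\rho>0$. Suppose that $\langle w,g\rangle\le\rho\langle u,g\rangle$ for all $g\in\mathcal G$. Then for all $Z\in U^k$ and $t\ge0$,*

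$$
\mathrm{cost}_{\rho t+k\|w\|_\infty}(w,Z)\le\rho\,\mathrm{cost}_t(u,Z).
$$

*Proof.* We may assume that $\mathrm{cost}_t(u,Z)$ is finite, attained by $\pi$. Consider the fractional assignment problem for $w$, with variables $x_{pi}\ge0$ for $p\in\operatorname{supp}w$ and $1\le i\le k$:

$$
\text{minimize }\sum_{p,i}x_{pi}\|p-z_i\|^r
\quad\text{subject to}\quad
\sum_i x_{pi}=w(p),\qquad \sum_p x_{pi}\le\rho t .
$$

Since $\langle w,1\rangle\le\rho\langle u,1\rangle\le k\rho t$, the choice $x_{pi}=w(p)/k$ is feasible. Let $V$ be the optimal value.

The dual maximizes $\sum_p w(p)y_p-\rho t\sum_i\lambda_i$ subject to $\lambda\ge0$ and $y_p\le\|p-z_i\|^r+\lambda_i$. The best choice of $y_p$ is $g_{Z,\lambda}(p)$, so

$$
V=\max_{\lambda\ge0}\Big(\langle w,g_{Z,\lambda}\rangle-\rho t\sum_i\lambda_i\Big).
$$

This objective is affine on each of the polyhedra above, and none of them contains a line. The maximum is therefore attained at some $\lambda\in\Lambda_Z$. For that $\lambda$,

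$$
V\le\rho\Big(\langle u,g_{Z,\lambda}\rangle-t\sum_i\lambda_i\Big)\le\rho\,\mathrm{cost}_t(u,Z).
$$

The last inequality holds because $g_{Z,\lambda}(p)\le\|p-z_{\pi(p)}\|^r+\lambda_{\pi(p)}$ and $\pi$ sends weight at most $t$ to each center.

It remains to round. The program has $|\operatorname{supp}w|+k$ constraints besides nonnegativity, so a basic optimal solution has at most that many positive variables. Every point uses at least one of them. Hence at most $k$ points are split. Send each split point entirely to its nearest center. The cost does not increase, and each load increases by at most $k\|w\|_\infty$. ∎

## 3. The algorithm

Set

$$
\delta=\frac{\min(\varepsilon,\eta)}3,\qquad J=\lceil\log_2N\rceil+5,\qquad L=\lceil\log_2(2d^{3/2}\Delta)\rceil,
$$

$$
h=3kJ,\qquad m=\big\lceil 12\cdot2^rk^2J^3/\delta^2\big\rceil,\qquad M=\big\lceil(4d^{3/2})^r\,m\big\rceil .
$$

For each round $j=0,\dots,J-1$, choose the following, all independently:

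- a uniformly random shift $v_j\in\{0,\dots,2^L-1\}^d$;
- a function $\sigma_j:U\to\{\pm1\}$ whose values are uniform and $2h$-wise independent.

For $\sigma_j$, embed $U$ in the field with $2^J$ elements and take one bit of the value of a random polynomial of degree less than $2h$. Interpolation gives the required independence. The polynomial takes $2hJ$ bits to store.

For $0\le\ell\le L$, the *cells of level $\ell$* in round $j$ are the classes of $U$ under the map $p\mapsto\lfloor(p+v_j)/2^\ell\rfloor$, with the floor taken in each coordinate. They have diameter at most $(2^\ell-1)\sqrt d$.

> **Peel and halve.** Start with $X_0=Q$. For $j=0,\dots,J-1$:
>
> 1. **Choose a grid.** Take the smallest level at which $X_j$ occupies at most $2M$ cells. Fail if there is none.
> 2. **Peel.** Let $P_j$ be the set of points of $X_j$ whose cell contains at most $m$ points of $X_j$. Output them with weight $2^j$.
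> 3. **Halve.** Put $H_j=X_j\setminus P_j$ and $X_{j+1}=\{p\in H_j:\sigma_j(p)=1\}$.

The output $w$ is supported on at most $2JMm$ points of $Q$. Since $J=O(d\log\Delta)$, this is the size stated in the introduction.

## 4. The output is a coreset

The set $X_j$ is determined by the earlier rounds, so it is independent of $v_j$ and $\sigma_j$.

**Lemma 2 (peeling).** *Fix $X_j$. With probability at least $1-1/(32J)$ over $v_j$, step 1 does not fail and*

$$
g(p)\le\frac{2^r}{m}\langle X_j,g\rangle\qquad\text{for all }p\in H_j\text{ and }g\in\mathcal G.\tag{3}
$$

*Proof.* Let $R\ge0$ be the least radius such that $k$ closed balls of radius $R$, centered in $U$, cover all but at most $M$ points of $X_j$. Fix such balls. Let $\ell$ be the least nonnegative integer with $2^\ell\ge2dR$. Then $2^\ell-1\le4dR$. Also $\ell\le L$, because $R\le\sqrt d\,\Delta$.

In each coordinate, the integer points of one ball span at most $2R$ gaps between consecutive integers. The grid of level $\ell$ cuts each gap with probability $2^{-\ell}$, and different coordinates are independent. So the expected number of cells that meet the ball is at most

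$$
(1+2R/2^\ell)^d\le(1+1/d)^d<3.
$$

By Markov's inequality, the $k$ balls meet at most $M$ cells, except with probability at most $3k/M\le1/(32J)$. Assume that they do. Counting also the uncovered points, $X_j$ occupies at most $2M$ cells of level $\ell$. Step 1 therefore chooses a level at most $\ell$, and the chosen cells have diameter at most $4d^{3/2}R$.

Now let $p\in H_j$. For $g=1$, inequality (3) holds because $|X_j|>m$. For $g=g_{Z,\lambda}$, put

$$
G=\langle X_j,g\rangle,\qquad f=g^{1/r},\qquad \theta=(G/m)^{1/r}.
$$

At most $M$ points of $X_j$ have $g>G/M$. By (2), all the others lie within distance $(G/M)^{1/r}$ of $Z$. The minimality of $R$ gives

$$
R\le(G/M)^{1/r}\le\theta/(4d^{3/2}),
$$

so the chosen cells have diameter at most $\theta$.

The cell of $p$ contains more than $m$ points of $X_j$. One of them, $q$, must have $g(q)\le G/m$. By (2), $f(p)\le f(q)+\|p-q\|\le2\theta$, which is (3). ∎

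**Lemma 3 (halving).** *Fix $X_j$ and $v_j$ for which the conclusion of Lemma 2 holds. With probability at least $1-1/(32J)$ over $\sigma_j$,*

$$
\Big|\sum_{p\in H_j}\sigma_j(p)g(p)\Big|\le\frac\delta J\langle X_j,g\rangle\qquad\text{for all }g\in\mathcal G.\tag{4}
$$

*Proof.* Fix $g$. Call the sum $Y$, and put $G=\langle X_j,g\rangle$. If $G=0$ then $Y=0$, so assume $G>0$. By (3), $\sum_{p\in H_j}g(p)^2\le2^rG^2/m$.

Expand $\mathbb E\,Y^{2h}$. By $2h$-wise independence, a term vanishes unless its $2h$ points can be matched in equal pairs. The number of matchings is $1\cdot3\cdots(2h-1)$, which is at most $h^h$ by the AM–GM inequality. Hence

$$
\mathbb E\,Y^{2h}\le\Big(h\sum_{p\in H_j}g(p)^2\Big)^h\le\Big(\frac{2^rhG^2}{m}\Big)^h\le\Big(\frac{\delta G}{2J}\Big)^{2h}.
$$

Markov's inequality gives $\Pr[\,|Y|>\delta G/J\,]\le2^{-2h}=2^{-6kJ}$. Since $|\mathcal G|\le2N^{4k}\le2^{4kJ}$, the total failure probability is at most $4^{-J}\le1/(32J)$. ∎

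**Proof of (1).** Define

$$
Q_j=\{p\in Q:\sigma_0(p)=\dots=\sigma_{j-1}(p)=1\}.
$$

Then $X_J\subseteq Q_J$ and $\mathbb E|Q_J|=n2^{-J}\le1/32$. Combining this with Lemmas 2 and 3, we find that with probability at least $1-3/32>0.9$, no round fails, (4) holds in every round, and $X_J$ is empty. Assume this event.

*Sums are preserved.* Consider the weightings

$$
w_j=\sum_{i<j}2^i\,\mathbf 1_{P_i}+2^j\,\mathbf 1_{X_j}.
$$

Then $w_0=\mathbf 1_Q$ and $w_J=w$. The difference $w_{j+1}-w_j$ equals $2^j\sigma_j$ on $H_j$ and is zero elsewhere. So (4) gives, for every $g\in\mathcal G$,

$$
|\langle w_{j+1},g\rangle-\langle w_j,g\rangle|\le\frac\delta J\,2^j\langle X_j,g\rangle\le\frac\delta J\langle w_j,g\rangle .
$$

Put $\rho=1/(1-\delta)\le1+2\delta$. Since $(1-\delta/J)^J\ge1/\rho$ and $(1+\delta/J)^J\le e^\delta\le\rho$,

$$
\rho^{-1}\langle Q,g\rangle\le\langle w_j,g\rangle\le\rho\langle Q,g\rangle\qquad(0\le j\le J,\ g\in\mathcal G).\tag{5}
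$$

In particular, $g=1$ gives

$$
2^j|X_j|\le2n.\tag{6}
$$

*Weights are small.* If $n\le m$, then $P_0=Q$ and (1) is trivial. Suppose that $n>m$, so a unit weight is less than $n/m$. A weight $2^j$ with $j\ge1$ occurs only if $H_{j-1}$ is nonempty. In that case $|X_{j-1}|>m$, and (6) gives $2^j\le4n/m$. Thus every weight in $Q$ and in $w$ is at most $4n/m$.

*Conclusion.* By (5), Lemma 1 applies to the pair $Q,w$ in both orders. The cost factor it gives is $\rho\le1+\varepsilon$. For $t\ge n/k$, the capacity it uses is at most

$$
\rho t+\frac{4kn}{m}\le\Big(\rho+\frac{4k^2}{m}\Big)t\le(1+3\delta)t\le(1+\eta)t.
$$

Cost does not increase with capacity, so both inequalities in (1) follow. ∎

## 5. Implementation

Fix one grid. Give the points of $U$ distinct positive integer names $\nu(p)$, and give the cells distinct positive integer names. Concatenating coordinates yields names of $O(dL)$ bits. Let $\kappa(p)$ be the name of the cell of $p$. For $X\subseteq U$, define the table $T(X)$ by

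$$
T_{a,b}(X)=\sum_{p\in X}\kappa(p)^a\,\nu(p)^b\qquad(0\le a\le4M,\quad 0\le b\le m).
$$

It has $O(Mm)$ integer entries of $O(MdL)$ bits each. Inserting or deleting a point adds or subtracts that point's terms.

**Lemma 4.** *Given $T(X)$, one can decide whether $X$ occupies at most $2M$ cells. If it does, one can list all points of $X$ whose cell contains at most $m$ points of $X$. The procedure is deterministic and takes time $\mathrm{poly}(M,d,L)$.*

*Proof.* We first find the occupied cells. For $0\le D\le2M$, the matrix $(T_{a+a',0})_{0\le a,a'\le D}$ represents the positive semidefinite form

$$
A\mapsto\sum_{p\in X}A(\kappa(p))^2
$$

on polynomials $A$ of degree at most $D$. Its kernel consists of the polynomials that vanish at the names of all occupied cells. So the matrix is singular exactly when $X$ occupies at most $D$ cells. Taking $D=2M$ decides the first question. For the least $D$ at which the matrix is singular, the kernel is spanned by $\prod_{c\text{ occupied}}(x-c)$. The roots of this polynomial are the occupied cells.

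Next fix an occupied cell $c$. Let $A_c$ be the Lagrange polynomial that equals $1$ at $c$ and $0$ at the other occupied cells. It has degree less than $2M$, so linear combinations of table entries give

$$
\sum_{p\in X}A_c(\kappa(p))\,\nu(p)^b=\sum_{p\in X:\ \kappa(p)=c}\nu(p)^b\qquad(0\le b\le m).
$$

The case $b=0$ is the number of points of $X$ in the cell. If this number is at most $m$, Newton's identities convert the power sums into the coefficients of $\prod_{p\in X:\,\kappa(p)=c}(x-\nu(p))$. The roots of this polynomial name the points.

All steps are rational linear algebra or integer root finding, on inputs of polynomial size. ∎

**Proof of (a).** Choose all $v_j$ and $\sigma_j$ before the stream starts. For every round $j$ and each of its $L+1$ grids, maintain $T(Q_j)$. An update of a point $p$ affects $Q_j$ exactly when $\sigma_0(p)=\dots=\sigma_{j-1}(p)=1$, which can be checked when the update arrives.

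After the stream ends, run the rounds in order. By induction,

$$
X_j=Q_j\setminus(P_0\cup\dots\cup P_{j-1}).
$$

At the start of round $j$, the sets $P_0,\dots,P_{j-1}$ are known. Subtract the terms of those of their points that lie in $Q_j$. This gives $T(X_j)$ for every grid of round $j$, and Lemma 4 then carries out steps 1 and 2 exactly. The output is therefore identical to that of Section 3.

The tables take $O(JM^2m\,dL^2)$ bits in total. This, the random seeds, the output and the decoding space are all $\mathrm{poly}(\varepsilon^{-1}\eta^{-1}kd\log\Delta)$. ∎

**Proof of (b).** The coordinator sends the random seeds to every machine. Each machine returns the tables of its own points. The coordinator adds the tables and decodes as in (a). ∎

**Proof of (c).** We use the usual RAM model with words of $O(\log(nd\Delta))$ bits. Run Section 3 directly, drawing fully independent signs as they are needed. Stop when $X_j$ is empty. Abort if (6) is violated, which does not happen on the success event of Section 4.

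In round $j$, sort $X_j$ by cell at each of the $L+1$ levels. This takes time $O(|X_j|\,dL\log(2n))$. By (6), $\sum_j|X_j|\le4n$. Since $L=O(\log(d\Delta))$, the total time is $O(nd\log^2(nd\Delta))$. ∎

**Remark (repeated points).** As in [EMZ], coincident points can be distinguished by tags. Replace $U$ by the set of tagged points, let distances and cells ignore the tags, and let $N$ be the size of this set. The proofs are unchanged, and the size, space and communication bounds become polynomial in the tag length as well.
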